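# A short proof of endpoint compactness for Calderón–Zygmund operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen and Villarroya characterized the singular integral operators that are compact from $L^1(\mathbb R^d)$ to $L^{1,\infty}(\mathbb R^d)$. We prove both directions of their theorem from the classical boundedness theory alone. We mollify and truncate the operator, and apply the ordinary $T1$ theorem to the error. The proof uses no wavelets, paraproducts, interpolation of compactness or earlier compact $T1$ theorem. The compact $T1$ theorem on $L^2$ is obtained along the way.

## 1. The theorem

### Definitions

We write $|x|$ for the maximum norm on $\mathbb R^d$, $\langle f,g\rangle=\int fg$, and $T^t$ for the transpose of $T$. A cube $Q$ is open and axis-parallel, with centre $c_Q$ and side length $\ell_Q$. We write $Q\to\infty$ when $|c_Q|+\ell_Q+\ell_Q^{-1}\to\infty$. Put
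$$U_Qf(x)=|Q|^{-1/2}f\Big(\frac{x-c_Q}{\ell_Q}\Big),\qquad T_Q=U_Q^{-1}TU_Q .$$

For a function $K(x,y)$ defined for $x\ne y$, and $0<\gamma\le1$, let
$$\Omega_\gamma K(x,y)=|x-y|^{d+\gamma}\sup\frac{|K(x,y)-K(x',y')|}{h^\gamma}.$$
Here $h=|x-x'|+|y-y'|$, and the supremum is over $0<h<|x-y|/2$. Set
$$[K]_0=\sup|x-y|^d|K(x,y)|,\qquad [K]_\gamma=[K]_0+\sup\Omega_\gamma K .$$

Throughout, $T:\mathcal S\to\mathcal S'$ is a continuous linear operator with a *standard kernel* $K$. This means that $[K]_\delta<\infty$ for some $\delta\in(0,1]$, and that $\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,dy\,dx$ for $f,g\in C_c^\infty$ with disjoint supports. Its Calderón–Zygmund norm is
$$\|T\|_{CZ(\gamma)}=\|T\|_{L^2\to L^2}+[K]_\gamma .$$
As usual, $T1$ is defined modulo constants by $\langle T1,g\rangle=\lim_{R\to\infty}\langle T\Phi(\cdot/R),g\rangle$. Here $g\in C_c^\infty$ has mean zero and $\Phi\in C_c^\infty$ equals $1$ near the origin.

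The theorem involves three notions. The appendix matches them with the wording of [OV].

* $K$ is a *compact kernel* if, for some $\gamma\in(0,1)$, the function $\Omega_\gamma K$ is bounded and tends to $0$ as $r(x,y):=\max(|x-y|,|x-y|^{-1},|x+y|)\to\infty$.
* Fix any integer $N>d/2$. Let $\mathcal B_N$ consist of the $\phi\in\mathcal S$ with $|\partial^\alpha\phi(x)|\le(1+|x|)^{-N}$ for $|\alpha|\le N$, and put $w_N(T)=\sup_{\phi,\psi\in\mathcal B_N}|\langle T\phi,\psi\rangle|$. The *weak compactness condition* says that $w_N(T_Q)$ is bounded and tends to $0$ as $Q\to\infty$.
* $\mathrm{CMO}$ is the closure of $C_0(\mathbb R^d)$ in $\mathrm{BMO}$.

**Theorem.** *For an operator $T$ with a standard kernel $K$, the following are equivalent.*

(i) *$T$ extends to a compact operator from $L^1(\mathbb R^d)$ to $L^{1,\infty}(\mathbb R^d)$.*

(ii) *$K$ is a compact kernel, $T$ satisfies the weak compactness condition, and $T1,T^t1\in\mathrm{CMO}$.*

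(iii) *$T$ is bounded on $L^2$, and $T_Q$ and $T^t_Q$ tend to $0$ strongly on $L^2$ as $Q\to\infty$.*

(iv) *There are integral operators $T_n$ with kernels in $C_c^\infty(\mathbb R^{2d})$ such that $\|T-T_n\|_{CZ(\delta/2)}\to0$.*

(v) *$T$ extends to a compact operator on $L^2$.*

### Previous work

The equivalence (i)⇔(ii) is the main theorem of Olsen and Villarroya [OV, Theorem 4.1]. Both directions of their proof rest on Villarroya's compact $T1$ theorem (ii)⇔(v); see [V, PPV]. For sufficiency they also expand the bad part of a Calderón–Zygmund decomposition in wavelets, sum an almost-diagonal estimate from [V] in many cases, and treat two paraproducts separately. For necessity they also use [NTV] and interpolation of compact operators between quasi-Banach spaces [CP].

Mitkovski and Stockdale [MS] gave a much shorter proof of the $L^2$ theorem and removed the kernel hypothesis. They use wavelet frames, almost-diagonal estimates, paraproducts and vanishing Carleson measures, and do not treat the weak-type endpoint. Cao, Liu, Si and Yabuta [CLSY] proved a weighted bilinear version, including the endpoint, using a compact dyadic representation and Kolmogorov–Riesz criteria. For the linear endpoint theorem, the recent papers [BLOT, SW] still refer to [OV].

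### What is new

The proof is new, and so, to my knowledge, is condition (iv). Once (iv) is known, each of (i), (ii) and (v) follows in a few lines. One argument therefore replaces both the endpoint analysis and the compact $T1$ theorem beneath it. The equivalence (iii)⇔(v) also shows that, for $L^2$-bounded operators, the "$L^\infty$-condition" in [BLOT, Theorem 1] can be dropped, a point left open there.

Three ideas are borrowed. Conjugation by translations and dilations is used in [MS]. Giving up part of the Hölder exponent appears in the necessity proof in [V]. Proving compactness by smooth approximation is familiar from Uchiyama's work on commutators [U].

## 2. Preliminaries

Let $\operatorname{osc}(b;Q)=\big(|Q|^{-1}\int_Q|b-b_Q|^2\big)^{1/2}$, where $b_Q$ is the mean of $b$ on $Q$. By the John–Nirenberg inequality we may take $\|b\|_{\mathrm{BMO}}=\sup_Q\operatorname{osc}(b;Q)$.

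We use the following textbook results, none of which concerns compactness.

**Calderón–Zygmund bounds** [G, §4.2]. If $T$ is bounded on $L^2$, then
$$\|T\|_{L^1\to L^{1,\infty}}+\|T\|_{L^4\to L^4}+\|T1\|_{\mathrm{BMO}}\lesssim\|T\|_{CZ(\gamma)}. \tag{1}$$

**The $T1$ theorem** ([DJ]; [G, Theorem 4.3.3] for the estimate). If $\sup_Qw_N(T_Q)<\infty$ for some $N$ and $T1,T^t1\in\mathrm{BMO}$, then $T$ is bounded on $L^2$, and
$$\|T\|_{CZ(\gamma)}\lesssim[K]_\gamma+\sup_Qw_{d+1}(T_Q)+\|T1\|_{\mathrm{BMO}}+\|T^t1\|_{\mathrm{BMO}}. \tag{2}$$
The constants in (1) and (2) depend only on $d$ and $\gamma$.

**Maximal functions** [G, §3.4]. The Hardy–Littlewood operator $M$ is bounded on $L^2$. The Fefferman–Stein sharp function $M^\#u(z)=\sup_{Q\ni z}|Q|^{-1}\int_Q|u-u_Q|$ satisfies $\|u\|_4\lesssim\|M^\#u\|_4$ for $u\in L^4$.

We also record some elementary facts.

**(a) Scaling.** The kernel of $T_Q$ is $|Q|K(c_Q+\ell_Qx,c_Q+\ell_Qy)$, so $\|T_Q\|_{CZ(\gamma)}=\|T\|_{CZ(\gamma)}$. With $QP:=c_Q+\ell_QP$ we have $\operatorname{osc}(T_Q1;P)=\operatorname{osc}(T1;QP)$. For a fixed cube $P$, $Q\to\infty$ implies $QP\to\infty$.

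**(b) Escaping cubes.** If $Q_n\to\infty$, then along a subsequence either $|Q_n|\to\infty$, or $|Q_n|$ is bounded and $\|g\|_{L^2(Q_n)}\to0$ for every $g\in L^2$. Testing on bounded compactly supported functions, we see that $U_Qf\to0$ weakly as $Q\to\infty$, for every $f\in L^2$.

**(c) CMO.** If $b\in\mathrm{CMO}$, then $\operatorname{osc}(b;Q)\to0$ as $Q\to\infty$. This is clear for $b\in C_0$, and it passes to limits in $\mathrm{BMO}$.

**(d) Bumps.** The set $\mathcal B_N$ is precompact in $L^2$, by Arzelà–Ascoli and dominated convergence. Hence $w_N(S_n)\to0$ whenever $S_n\to0$ strongly on $L^2$.

**(e) Kernels.** For $h<|x-y|/2$ we have $|K(x,y)-K(x',y')|\lesssim[K]_0|x-y|^{-d}$. So, once $[K]_0$ is controlled, Hölder estimates need only be checked for $h\le|x-y|/4$. Taking the geometric mean of this bound and the Hölder bound gives
$$[K]_{\delta/2}\lesssim[K]_0^{1/2}[K]_\delta^{1/2}. \tag{3}$$

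## 3. Proof that (ii) implies (iii)

The following lemma is used here and again, in the opposite direction, in Section 4.

**Lemma.** *Let $S_n$ have kernels $K_n$ and satisfy $\sup_n\|S_n\|_{CZ(\delta)}<\infty$. Suppose that $\langle S_nf,g\rangle\to0$ for all $f,g\in L^2$. Then $K_n\to0$ locally uniformly off the diagonal. Moreover, $S_n\to0$ strongly if and only if $\operatorname{osc}(S_n1;P)\to0$ for every cube $P$.*

*Proof.* Off the diagonal, the $K_n$ are locally uniformly bounded and equicontinuous. Any subsequential limit integrates to zero against $f(y)g(x)$ for all disjointly supported $f,g\in C_c^\infty$, so it vanishes. The first claim follows from Arzelà–Ascoli.

Fix $P$. Splitting $1=1_P+1_{P^c}$ in the definition of $S_n1$ gives, on $P$,
$$S_n1=S_n1_P+e_n+\text{const},\qquad e_n(x)=\int_{P^c}\big(K_n(x,y)-K_n(c_P,y)\big)\,dy .$$
The integrand tends to $0$ and is bounded by $C\min(|x-y|^{-d},|x-y|^{-d-\delta})$, with $C$ independent of $n$. The integral of this bound over $y\in P^c$ is $O(1+|\log\operatorname{dist}(x,\partial P)|)$, which lies in $L^2(P)$. By dominated convergence, $e_n\to0$ in $L^2(P)$.

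Outside $\overline P$ we have $S_n1_P(x)=\int_PK_n(x,y)\,dy$. The majorant $\int_P|x-y|^{-d}dy$ grows at most logarithmically at $\partial P$ and is $O(|x|^{-d})$ at infinity. So $S_n1_P\to0$ in $L^2(P^c)$ in the same way.

Finally, the mean of $S_n1_P$ over $P$ tends to $0$ by hypothesis. Therefore
$$|P|^{-1/2}\|S_n1_P\|_2=\operatorname{osc}(S_n1;P)+o(1).$$
Indicators of cubes span a dense subspace of $L^2$, so the second claim follows. ∎

Assume (ii). By the $T1$ theorem, $T$ is bounded on $L^2$. Let $Q_n\to\infty$. Every Schwartz function is a multiple of an element of $\mathcal B_N$, so weak compactness and density give $\langle T_{Q_n}f,g\rangle\to0$ for all $f,g\in L^2$. By (a) and (c),
$$\operatorname{osc}(T_{Q_n}1;P)=\operatorname{osc}(T1;Q_nP)\to0$$
for every $P$. The Lemma shows that $T_{Q_n}\to0$ strongly. The same argument applies to $T^t$. This proves (iii), without using compactness of the kernel. ∎

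## 4. Proof that (iii) implies (iv)

Fix an even $\eta\in C_c^\infty((-1,1)^d)$ with $0\le\eta\le1$ and $\eta(0)=\int\eta=1$. Put $\eta_n=n^d\eta(n\,\cdot)$ and
$$A_nf=\eta_n*\big(\eta(\cdot/n)f\big),\qquad T_n=A_n^tTA_n,\qquad R_n=T-T_n .$$
The operators $A_n$ and $A_n^t$ are contractions on $L^2$ that tend strongly to the identity. Hence $R_n\to0$ strongly. The operator $T_n$ is the integral operator with kernel
$$\eta(x/n)\,\eta(y/n)\,\big\langle T\eta_n(\cdot-y),\eta_n(\cdot-x)\big\rangle\in C_c^\infty(\mathbb R^{2d}).$$
We show that the right side of (2), with $\gamma=\delta/2$, tends to $0$ for $R_n$.

**Step 1: $\sup_n\|R_n\|_{CZ(\delta)}<\infty$.**

We obtain $T_n$ from $T$ by mollifying on both sides and then cutting off on both sides. By (a), it suffices to check that each operation, at unit scale, increases the $CZ(\delta)$ norm by at most a constant factor. Neither increases the $L^2$ operator norm, so only the kernels need checking.

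Mollifying gives the kernel $\langle T\eta(\cdot-y),\eta(\cdot-x)\rangle$. This function and its gradient are $O(\|T\|_{L^2\to L^2})$ everywhere, which suffices when $|x-y|\le8$. For $|x-y|>2$ it is an average of the translates $K(x+u,y+v)$ with $|u|,|v|\le1$. It therefore inherits the size and Hölder bounds of $K$ when $|x-y|>8$ and $h\le|x-y|/4$.

Cutting off gives the kernel $\eta(x)\eta(y)K(x,y)$. For $h<|x-y|/2$, the difference $\eta(x)\eta(y)-\eta(x')\eta(y')$ is $O(h)$ and vanishes unless $|x-y|\le4$. It is thus $O(h/|x-y|)$, and the required bounds follow from those of $K$.

**Step 2: for every sequence of cubes $Q_n$, the operators $S_n=(R_n)_{Q_n}$ and $S_n^t$ tend to $0$ strongly.**

Since $R_n^t=T^t-A_n^tT^tA_n$, it suffices to treat $S_n$. Fix $f\in L^2$. It is enough to show that every subsequence has a further subsequence along which $S_nf\to0$. So we may assume that either $Q_n$ converges to a cube $Q$ or $Q_n\to\infty$.

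In the first case $U_{Q_n}f\to U_Qf$ in $L^2$. Since $R_n\to0$ strongly, $\|S_nf\|_2=\|R_nU_{Q_n}f\|_2\to0$.

In the second case write
$$S_n=T_{Q_n}-B_n^tT_{Q_n}B_n,\qquad B_n=(A_n)_{Q_n}.$$
The contraction $B_n$ is multiplication by $\eta(a_nx+b_n)$ followed by the Fourier multiplier $\hat\eta(t_n\xi)$, for some $a_n,t_n>0$ and $b_n\in\mathbb R^d$.

For any $m\in C_0$, any sequence $m(a_nx+b_n)$ has an almost everywhere convergent subsequence. Indeed, if $a_n$ is bounded, arrange that $a_n$ converges and that $b_n$ converges in $\mathbb R^d\cup\{\infty\}$. Otherwise arrange that $a_n\to\infty$ and $-b_n/a_n\to c\in\mathbb R^d\cup\{\infty\}$; the limit is then $0$ for $x\ne c$.

Apply this to $\eta$ and $\hat\eta$. By dominated convergence and Plancherel's theorem, both factors of $B_n$ converge strongly along a subsequence, so $B_nf\to g$ for some $g\in L^2$. By (iii),
$$\|S_nf\|_2\le\|T_{Q_n}f\|_2+\|T_{Q_n}g\|_2+\|T\|_{L^2\to L^2}\|B_nf-g\|_2\to0 .$$

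**Step 3: conclusion.**

Let $Q_0=(-\frac12,\frac12)^d$. For an operator $S$ with kernel $K_S$, put
$$F(S)=\sup_{|x|=1}|K_S(x,0)|+w_{d+1}(S)+\operatorname{osc}(S1;Q_0)+\operatorname{osc}(S^t1;Q_0).$$
Steps 1 and 2, the Lemma and (d) give $F((R_n)_{Q_n})\to0$ for every sequence of cubes $Q_n$. Hence $\sup_QF((R_n)_Q)\to0$. By (a), this says that
$$[K_{R_n}]_0+\sup_Qw_{d+1}((R_n)_Q)+\|R_n1\|_{\mathrm{BMO}}+\|R_n^t1\|_{\mathrm{BMO}}\to0 .$$
By (3) and Step 1, also $[K_{R_n}]_{\delta/2}\to0$. Now (2) gives $\|R_n\|_{CZ(\delta/2)}\to0$. ∎

## 5. The consequences of (iv)

By Arzelà–Ascoli, an integral operator with a $C_c^\infty$ kernel is compact on $L^1$ and on $L^2$.

**(iv)⇒(i).** By (1), $\|T-T_n\|_{L^1\to L^{1,\infty}}\to0$. So $T$ maps the unit ball of $L^1$ to a totally bounded subset of the complete space $L^{1,\infty}$.

**(iv)⇒(v)⇒(iii).** A norm limit of compact operators on $L^2$ is compact. If $T$ is compact on $L^2$, then $\|T_Qf\|_2=\|TU_Qf\|_2\to0$ by (b), and likewise for $T^t$.

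**(iv)⇒(ii).** We have just obtained (iii), which gives the weak compactness condition by (d). The functions $T_n1$ and $T_n^t1$ lie in $C_c^\infty$, and by (1) they converge in $\mathrm{BMO}$ to $T1$ and $T^t1$. Thus $T1,T^t1\in\mathrm{CMO}$.

Let $K_n$ be the kernel of $T_n$. The function $\Omega_{\delta/2}K_n$ is $O(|x-y|^{d+1})$ and vanishes outside a bounded set, so it tends to $0$ as $r(x,y)\to\infty$. Since
$$\Omega_{\delta/2}K\le\Omega_{\delta/2}K_n+[K-K_n]_{\delta/2}$$
for every $n$, the kernel $K$ is compact. ∎

## 6. Proof that (i) implies (iii)

**Step 1: $T$ is bounded on $L^2$.**

This is a known consequence of the weak-type bound. We include the standard sharp function argument (cf. [AP]).

Let $f\in C_c^\infty$, $k>0$ and $u=\min(|Tf|^{1/2},k)$. Then $u\in L^4$, because $Tf\in L^{1,\infty}$. Given a cube $P\ni z$, use a smooth cutoff to write $f=f_1+f_2$ with $|f_1|\le|f|1_{3P}$ and $|f_2|\le|f|1_{(2P)^c}$. Integrating the weak-type bound for $f_1$, and using the Hölder bound on $K$ for $f_2$, we get
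$$\frac1{|P|}\int_P|Tf_1|^{1/2}\lesssim Mf(z)^{1/2},\qquad \sup_P|Tf_2-Tf_2(c_P)|\lesssim Mf(z).$$
The function $s\mapsto\min(|s|^{1/2},k)$ is $\frac12$-Hölder with constant $1$. Hence $M^\#u\lesssim(Mf)^{1/2}$, and so $\|u\|_4^2\lesssim\|Mf\|_2\lesssim\|f\|_2$. Letting $k\to\infty$ gives $\|Tf\|_2\lesssim\|f\|_2$.

The extensions of $T$ to $L^1$ and to $L^2$ agree on $L^1\cap L^2$, by simultaneous approximation with test functions.

**Step 2: if $Q_n\to\infty$, then for every cube $P$,**
$$\sup_{|f|,|g|\le1_P}|\langle T_{Q_n}f,g\rangle|\to0. \tag{4}$$

Let $|f_n|\le1_P$. We must show that $T_{Q_n}f_n\to0$ in $L^1(P)$. This sequence is bounded in $L^2$, so convergence in measure on $P$ suffices. As before, we may pass to subsequences.

The map $|Q|^{-1/2}U_Q$ is an isometry of $L^1$ and of $L^{1,\infty}$. Put $g_n=|Q_n|^{-1/2}U_{Q_n}f_n$ and $P_n=Q_nP$. The $g_n$ are bounded in $L^1$, so by (i) we may assume that $(Tg_n)$ is Cauchy in $L^{1,\infty}$. For all $m,n$,
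$$\|1_PT_{Q_n}f_n\|_{1,\infty}=\|1_{P_n}Tg_n\|_{1,\infty}\le2\|Tg_n-Tg_m\|_{1,\infty}+2|P_n|^{1/2}\|Tg_m\|_{L^2(P_n)} .$$
Apply (b) to the cubes $P_n$.

* If $|P_n|\to\infty$, then $\|Tg_m\|_2\lesssim\|g_m\|_2\to0$. Let $m\to\infty$ and then $n\to\infty$.
* Otherwise the last term tends to $0$ as $n\to\infty$, for each fixed $m$. Let $n\to\infty$ and then $m\to\infty$.

In both cases the left side tends to $0$. This proves (4).

**Step 3: conclusion.**

Statement (4) is unchanged by transposition. Let $S_n$ be $T_{Q_n}$ or $T_{Q_n}^t$, and let $f$ be bounded with compact support. By (4), $S_nf\to0$ in $L^1_{\rm loc}$. By (1) the sequence is bounded in $L^4$, so Hölder's inequality gives convergence in $L^2_{\rm loc}$. Also $|S_nf(x)|\lesssim|x|^{-d}$ for large $|x|$, uniformly in $n$. Hence $S_nf\to0$ in $L^2$, and (iii) follows by density. ∎

This completes the proof of the Theorem.

## Appendix: the wording of the hypotheses in [OV]

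In [OV], bounded nonnegative functions $L,S,D$ are called *admissible* if $L(\infty)=S(0+)=D(\infty)=0$.

**Compact kernels.** The condition in [OV] is
$$\Omega_\gamma K(x,y)\lesssim L(|x-y|)\,S(|x-y|)\,D(|x+y|)$$
with admissible $L,S,D$. This clearly implies ours. Conversely, put $\theta(s)=\sup_{r(x,y)\ge s}(\Omega_\gamma K(x,y))^{1/3}$, and take $L=D=\theta$ and $S(s)=\theta(1/s)$.

The phrase "bounded in its domain" in [OV] must be read as "bounded on compact subsets of its domain", as in [V, Definition 2.3]. Indeed, the unbounded standard kernel $\eta(x)\eta(y)|x-y|^{-d/2}$ defines a compact operator on $L^1$.

**Weak compactness.** The bumps adapted to $Q$ with constant $1$ are the functions $U_Q\phi$ with $\phi\in\mathcal B_N$. Allowing $\phi\in C^N$ does not affect (d). The condition in [OV] asks for admissible $L,S,D$ such that, for each $\varepsilon>0$, there is an integer $m$ with
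$$w_N(T_Q)\lesssim L(2^{-m}\ell_Q)\,S(2^m\ell_Q)\,D\big(\rho_m(Q)/m\big)+\varepsilon\quad\text{for all }Q .$$
Here $\rho_m(Q)\approx1+|c_Q|/\max(\ell_Q,2^m)$ is the relative distance from $Q$ to $2^mQ_0$.

For fixed $m$ the product is bounded and tends to $0$ as $Q\to\infty$, so this implies our condition. Conversely, take $L=D=1_{[0,1]}$ and $S=1_{[1,\infty)}$. For any given $R$ and all large $m$, the product equals $1$ whenever $|c_Q|+\ell_Q+\ell_Q^{-1}\le R$. So our condition implies theirs.

**The size bound.** Including $[K]_0<\infty$ in the definition of a standard kernel loses no generality. Rescale so that $y=0$ and $|x|=1$, and fix a test function $f$ of integral $1$ supported in $\{|z|<1/4\}$. The Hölder bound gives $Tf=K(x,0)+O(1)$ within distance $1/4$ of $x$. Either the weak-type bound in (i) or the weak compactness condition in (ii) then gives $K(x,0)=O(1)$, uniformly over all rescalings.
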